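\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{set}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

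\begin{document}

\title[Varieties of general type with many $k$-forms]{Pluricanonical maps of varieties of general type with many global $k$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Chen and Z.~Jiang asked whether, on an $n$-fold of general type with sufficiently many global $k$-forms, the $m$-canonical map is birational for all $m\geq \max\{r_{n-k}, r^1_{n-k+1},\dots,r^{k-1}_{n-1}\}$. Here $r^i_d$ is the largest canonical stability index of a $d$-fold of general type with a non-zero $i$-form, and $r_d=r_d^0$. We show that the answer is affirmative for all $n$ and $k$, and that this bound is optimal.

As an application, their conjecture on $n$-folds with many $2$-forms is equivalent to the equality $r^1_{n-1}=r_{n-2}$, and it holds for all $n$-folds which are not fibered over a curve by irregular varieties of bounded volume.
\end{abstract}

\maketitle

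\section{Introduction}
All varieties in this paper are complex algebraic varieties.

Let $X$ be a smooth projective variety of general type, and let $\varphi_{m,X}$ be the rational map given by $|mK_X|$. We call $\varphi_{m,X}$ {\it birational} if $|mK_X|\neq\emptyset$ and the map is birational onto its image. The {\it canonical stability index} $r_s(X)$ is the least positive integer $r$ such that $\varphi_{m,X}$ is birational for all $m\geq r$. For $0\leq k\leq n$, put
$$
r_n^k=\sup\{r_s(X)\mid \dim X=n,\ h^{k,0}(X)>0\},\qquad r_n=r_n^0,
$$
with the convention $r_0=1$. By a {\it fibration} we mean a surjective morphism with connected fibers between smooth projective varieties. The base is allowed to be a point.

The numbers $r_n$ are finite by Hacon--McKernan \cite{HM06}, Takayama \cite{Tak06}, and Tsuji \cite{Tsu06}. One expects better bounds when the birational invariants of $X$ are large. For large volume, this was studied by Todorov \cite{Tod07}, Chen--Jiang \cite{CJ17}, and Lacini \cite{Lac23}. Chen--Liu \cite{CL24} proved that $r_s(X)\leq r_{n-1}$ if $\vol(X)$ is large enough, and they also obtained the optimal bound when $p_g(X)=h^{n,0}(X)$ is large.

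The intermediate Hodge numbers behave differently. Chen--Jiang \cite[Theorems~1.3 and~1.6]{CJ22} found that, if $h^{2,0}(X)$ is large, then $r_s(X)\leq 3$ for $n=3$ and $r_s(X)\leq 5$ for $n=4$. These bounds are smaller than $r_2=5$ and $r_3\geq 27$. They raised the following question for $n\geq 4$.

\begin{q}[{\cite[Question~7.4]{CJ22}}]\label{main q}
Is there a constant $M(n)$ such that every smooth projective $n$-fold $X$ of general type with $h^{k,0}(X)\geq M(n)$ has birational $\varphi_{m,X}$ for all
$$
m\geq b(n,k):=\max\{r_{n-k},\, r^1_{n-k+1},\,\dots,\, r^{k-1}_{n-1}\}\,?
$$
\end{q}

The results above cover $k=1$, $k=n$, and $k=2$ with $n\leq 4$. As far as we know, the other cases were open. Our main theorem answers the question completely.

\begin{thm}\label{mainthm}
For every $n\geq 2$ there is a constant $M(n)$ such that the following hold for $1\leq k\leq n$.
\begin{enumerate}
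\item If $X$ is a smooth projective $n$-fold of general type with $h^{k,0}(X)\geq M(n)$, then $\varphi_{m,X}$ is birational for all $m\geq b(n,k)$.
\item There are smooth projective $n$-folds $X$ of general type with $h^{k,0}(X)$ arbitrarily large and $r_s(X)=b(n,k)$.
\end{enumerate}
\end{thm}

Table~\ref{tableA} lists $b(n,k)$ in low dimensions. It uses \cite{Bom73} for surfaces, together with $27\leq r_3\leq 57$ (\cite{IF00, Che18}), $r^1_3=5$ (\cite{CCCJ}), $r_3^2\geq 23$ (\cite{BDY}), and $r^3_3=14$ (\cite{Yu26}).

\begin{table}[ht]
\caption{The optimal bounds $b(n,k)$ for $n=3,4$}\label{tableA}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $k=1$ & $k=2$ & $k=3$ & $k=4$\\ \hline
$n=3$ & $5$ & $3$ & $5$ & --\\ \hline
$n=4$ & $r_3\in[27,57]$ & $5$ & $r_3^2\in[23,57]$ & $14$\\ \hline
\end{tabular}
\end{table}

We deduce Theorem~\ref{mainthm} from the next result, by which a failure of birationality can always be seen on a fiber of bounded volume.

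\begin{thm}\label{mainthm2}
For every $n\geq 1$ there is a constant $V(n)$ with the following property. Let $X$ be a smooth projective $n$-fold of general type such that $\varphi_{m,X}$ is not birational for some $m\geq 2$. Then there is a fibration $f\colon W\to Y$ with $W$ birational to $X$, whose general fiber $F$ has positive dimension, satisfies $\vol(F)\leq V(n)$, and has non-birational $\varphi_{m,F}$.
\end{thm}

For $k=2$ and $n\geq 5$, it is conjectured in \cite[Conjecture~7.3]{CJ22} that the bound can be taken to be $r_{n-2}$. We do not decide this conjecture, but we determine exactly what it amounts to.

\begin{cor}\label{maincor}
Let $n\geq 5$.
\begin{enumerate}
\item The conjecture holds in dimension $n$ if and only if $r^1_{n-1}=r_{n-2}$.
\item Let $X$ be a smooth projective $n$-fold of general type with $h^{2,0}(X)\geq M(n)$ and $r_s(X)>r_{n-2}$. Then $X$ is birationally fibered over a curve by irregular varieties of volume at most $V(n)$. Moreover, $H^0(X,\Omega^2_X)$ has a subspace of codimension less than $M(n)$ on which the wedge product vanishes identically.
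\end{enumerate}
\end{cor}

Let us outline the proof. Suppose that $\vol(X)$ is large and that two very general points are not separated by $|mK_X|$. The method of Angehrn--Siu \cite{AS95} gives an effective $D\sim_\bQ\delta K_X$ with $\delta$ small, which is not klt at either point and has a log canonical center $G$ of bounded volume through one of them. We then show that $G$ is a fiber of a fibration and that its pluricanonical forms extend to $X$. This strategy goes back to McKernan \cite{McK02} and was developed in \cite{Tod07, CJ17, Lac23, CL24}; in particular, Theorem~\ref{mainthm2} is close to the arguments of \cite{CL24}. We give a full proof of it, in which both steps follow from one observation (Lemma~\ref{lem fiber}): the non-klt locus of a divisor whose class is small on the fibers of a family is a union of fibers. Finally, a fiber of bounded volume carries only boundedly many $k$-forms. So some non-zero $k$-form of $X$ restricts to zero on the fibers, and its leading term along a general fiber is a form of smaller degree.

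\section{Boundedness and log canonical centers}\label{sec 2}

We follow \cite{KM98} for singularities of pairs and \cite{Laz04} for multiplier ideals. The non-klt locus of a pair $(W,D)$ is denoted by $\Nklt(W,D)$, and the log discrepancy of a divisor $E$ over $W$ by $A_W(E)$.

By \cite{HM06, Tak06, Tsu06}, the varieties of general type of given dimension and bounded volume are birational to fibers of finitely many smooth projective families. We will use this in the following form.

\begin{lem}\label{lem bounded}
Given $n$ and $v>0$, there are constants $h(n,v)$ and $\alpha(n,v)>0$ with the following properties. Let $F$ be a smooth projective variety of general type with $1\leq \dim F\leq n$ and $\vol(F)\leq v$, and let $F_0$ be its canonical model. Then
\begin{enumerate}
\item $h^{k,0}(F)\leq h(n,v)$ for all $k$;
\item $(F_0,\Theta)$ is klt for every effective $\Theta\sim_\bQ tK_{F_0}$ with $0<t\leq \alpha(n,v)$.
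\end{enumerate}
\end{lem}

\begin{proof}
Both statements are birational, so we may assume that $F$ belongs to a bounded family. This gives (1). It also gives a very ample divisor $H$ on $F$ with $K_F\cdot H^{\dim F-1}\leq c$, where $c$ depends only on $n$ and $v$. Put $\alpha(n,v)=1/(2c)$.

Write $\Theta=\frac{t}{l}\dv_{F_0}(s)$ with $s\in H^0(F_0,lK_{F_0})=H^0(F,lK_F)$, and put $\Theta_F=\frac tl\dv_F(s)$. The multiplicity of $\Theta_F$ at any point is at most $tc<1$, so $(F,\Theta_F)$ is klt. On a common resolution, with maps $p$ to $F$ and $p_0$ to $F_0$, we have $p^*K_F=p_0^*K_{F_0}+E$ with $E\geq 0$. Therefore
$$p^*(K_F+\Theta_F)=p_0^*(K_{F_0}+\Theta)+(1+t)E,$$
and $(F_0,\Theta)$ is klt.
\end{proof}

We also need two standard results on log canonical centers. In both, $Z$ is a projective variety with canonical singularities, $A$ is an ample $\bQ$-Cartier divisor, and $D$ is an effective $\bQ$-Cartier $\bQ$-divisor. The subvariety $G\subset Z$ has dimension $d>0$ and is an {\it exceptional lc center} of $(Z,D)$. This means that near the generic point of $G$ the pair is lc and has a unique lc place, whose center is $G$.

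\begin{thm}[{Subadjunction, \cite{Kaw98}, \cite[Theorem~8.6.1]{Kol07}}]\label{thm subadj}
Let $G^\nu$ be the normalization of $G$. For every rational $\varepsilon>0$ there is an effective $\bQ$-divisor $\Delta_G$ on $G^\nu$ such that
$$(K_Z+D+\varepsilon A)|_{G^\nu}\sim_\bQ K_{G^\nu}+\Delta_G.$$
\end{thm}

\begin{thm}[{\cite{AS95}; see \cite[Section~6]{Kol97}, \cite[Section~10.4]{Laz04}}]\label{thm AS}
Let $z\in G$ be a smooth point of $Z$, and let $a>d/(A^d\cdot G)^{1/d}$ be rational. Then there is an effective $B\sim_\bQ aA$ with $G\not\subset \Supp B$ such that $(Z,(1-\eta)D+B)$ is not klt at $z$ for all small $\eta>0$. Moreover, $B$ can be taken to be $1/l$ times a general member of a linear system without base points outside $G$, with $l\gg 0$.
\end{thm}

\section{Non-klt loci in families}\label{sec 3}

In this section we show that a non-klt center of bounded volume which is created by a small multiple of the canonical class is a fiber of a fibration. The basic lemma is in the spirit of Viehweg's estimates for singularities of divisors in families \cite[Chapter~5]{Vie95}. Note that the divisor of $s$ is allowed to contain fibers.

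\begin{lem}\label{lem fiber}
Let $g\colon\cZ\to U$ be a flat projective morphism to a smooth variety, such that $K_\cZ$ is $\bQ$-Cartier and all fibers are klt varieties. Let $B\geq 0$ be a $\bQ$-Cartier $\bQ$-divisor on $\cZ$, let $\cM$ be a line bundle without higher cohomology on the fibers, and let $\lambda>0$ be rational. Suppose that $u\in U$ is a point such that $\cZ_u\not\subset\Supp B$ and
$$
(\cZ_u,\ B|_{\cZ_u}+\lambda\dv(t))\ \text{ is klt for every }\ 0\neq t\in H^0(\cZ_u,\cM|_{\cZ_u}).
$$
Then for every $0\neq s\in H^0(\cZ,\cM)$, the set $\Nklt(\cZ,B+\lambda\dv(s))$ is a union of fibers over a neighborhood of $u$.
\end{lem}

\begin{proof}
After shrinking $U$, the sheaf $g_*\cM$ has a basis $e_1,\dots,e_p$ which restricts to a basis on each fiber. Write $s=\sum c_je_j$. Let $\mathfrak c=(c_1,\dots,c_p)\subset\OO_U$, and put $T=\Nklt(U,\mathfrak c^\lambda)$. We show that the non-klt locus equals $g^{-1}(T)$ over a neighborhood of $u$.

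Since $s$ is a section of $\mathfrak c\cdot\cM$, the pair is not klt at those points of $g^{-1}(T)$ where $g$ is smooth. Such points are dense in every fiber over $T$. So $g^{-1}(T)$ is contained in the non-klt locus.

For the converse, take a log resolution $\mu\colon U'\to U$ of $\mathfrak c$, with $\mathfrak c\cdot\OO_{U'}=\OO_{U'}(-E)$. Let $\Sigma$ be the reduced divisor supported on $E+K_{U'/U}$. The variety $\cZ'=\cZ\times_UU'$ is normal; denote its projections by $\nu\colon\cZ'\to\cZ$ and $g'\colon\cZ'\to U'$. We have $K_{\cZ'}=\nu^*K_\cZ+g'^*K_{U'/U}$, since this holds on the smooth locus of $g'$, whose complement has codimension at least $2$. After division by a local equation of $E$, the functions $\mu^*c_j$ have no common zero. Hence
$$\nu^*\dv(s)=g'^*E+D',$$
where $D'$ is an effective Cartier divisor which restricts on every fiber to the divisor of a non-zero section of $\cM$. Put $B'=\nu^*B+\lambda D'$. Then
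\begin{equation}\label{eq crepant}
\nu^*(K_\cZ+B+\lambda\dv(s))=K_{\cZ'}+B'+g'^*(\lambda E-K_{U'/U}).
\end{equation}

Let $u'\in\mu^{-1}(u)$. By assumption, the restriction of $(\cZ',B')$ to the fiber over $u'$ is klt. Choose local coordinates at $u'$ such that $\Sigma$ lies in the union of the coordinate hyperplanes. Apply inversion of adjunction (\cite[Theorem~5.50]{KM98}, \cite{Kwk07}) successively to the preimages of these hyperplanes. It shows that, near this fiber, $(\cZ',B')$ is klt and $(\cZ',B'+g'^*\Sigma)$ is lc. As $\mu\circ g'$ is proper, both statements hold on all of $\cZ'$ after shrinking $U$ around $u$. So $(\cZ',B'+(1-\eta)g'^*\Sigma)$ is klt for $0<\eta\leq 1$. Over $U\setminus T$, all coefficients of $\lambda E-K_{U'/U}$ are less than $1$. By \eqref{eq crepant}, the pair $(\cZ,B+\lambda\dv(s))$ is klt over $U\setminus T$.
\end{proof}

\begin{set}\label{setup}
\begin{enumerate}
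\item Let $X$ be a smooth projective $n$-fold of general type, $Z$ its canonical model (\cite{BCHM}), and $\pi\colon W\to Z$ a resolution. Write
$$K_W=L+R,\qquad L=\pi^*K_Z,\qquad R\geq 0.$$
Then $L$ is semiample and $L^n=\vol(X)$. Every effective $\bQ$-divisor $D\sim_\bQ\delta L$ is the pullback of $\pi_*D$.
\item Fix a countable algebraically closed field $\Bbbk\subset\bC$ over which these objects are defined. A complex point of a variety defined over $\Bbbk$ is called {\it very general} if it lies in no proper closed subset defined over $\Bbbk$.
\item Put $r=r_n$. Let $W^\circ\subset W\setminus\Supp R$ be a dense open set, defined over $\Bbbk$, on which $\pi$ is an isomorphism, $|rK_W|$ is free, and $\varphi_{r,W}$ is an isomorphism onto an open subset of its image. All very general points lie in $W^\circ$.
\end{enumerate}
\end{set}

A birational map defined over $\Bbbk$ is an isomorphism at every very general point. If a rational map defined over $\Bbbk$ is not birational onto its image, then its fiber through a very general point contains a second very general point.

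\begin{lem}\label{lem saturated}
Keep Setup~\ref{setup}. Let $D\sim_\bQ\delta L$ be effective with $\delta>0$, and let $z\in\Nklt(W,D)$ be a very general point of $W$.
\begin{enumerate}
\item If $\Gamma\ni z$ is an irreducible curve with $\delta (L\cdot\Gamma)<1$, then $\Gamma\subset\Nklt(W,D)$.
\item If $G\ni z$ is a subvariety of dimension $d>0$ which is smooth at $z$, and
\begin{equation}\label{eq small}
\delta(2r)^{d-1}(L^d\cdot G)<1,
\end{equation}
then $G\subset\Nklt(W,D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The normalization $\Gamma^\nu\to W$ is defined over a finitely generated $\Bbbk$-subalgebra of $\bC$. So there are a smooth projective family of curves $\cC\to S$ over a smooth base and a morphism $e\colon\cC\to W$, both defined over $\Bbbk$, having $\Gamma^\nu\to W$ as a member. The image of $e$ contains $z$, so $e$ is dominant. By generic smoothness, $e$ is smooth over a dense open set $W'$ defined over $\Bbbk$, and $z\in W'$. Over $W'$ we have
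$$\Nklt(\cC,e^*D)=e^{-1}\Nklt(W,D).$$
The degree of $e^*D$ on the fibers is positive and less than $1$. Hence Lemma~\ref{lem fiber} applies with $B=0$, $\cM=\OO_\cC(le^*D)$, and $\lambda=1/l$, for $l$ large and divisible. The fiber $\Gamma^\nu$ meets $\Nklt(\cC,e^*D)$, so it is contained in this set. Thus $\Gamma\cap W'\subset\Nklt(W,D)$, and (1) follows by taking closures.

(2) By (1) we may assume $d\geq 2$. Let $G^\circ$ be the smooth locus of $G\cap W^\circ$. Take a resolution $\widetilde G\to G$, isomorphic over $G^\circ$, on which $\varphi_{r,W}$ becomes a morphism. Let $M$ be the pullback of a hyperplane. Every member of $|rK_W|$ contains $rR$, so $rL|_{\widetilde G}-M$ is $\bQ$-linearly equivalent to an effective divisor. As $L$ and $M$ are nef, $(L\cdot M^{d-1})\leq r^{d-1}(L^d\cdot G)$.

Let $z'\in G^\circ\setminus\{z\}$. The quadrics through the images of $z$ and $z'$ define a free and birational linear system on the blow-up of $\widetilde G$ at these two points. By the Bertini theorem, $d-1$ general members meet in an irreducible curve, and this curve meets both exceptional divisors. Its image $\Gamma\subset G$ contains $z$ and $z'$, and $(L\cdot\Gamma)\leq(2r)^{d-1}(L^d\cdot G)$. So $z'\in\Nklt(W,D)$ by (1).
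\end{proof}

\begin{prop}\label{prop fibration}
Keep Setup~\ref{setup}. Let $D\sim_\bQ\delta L$ be effective. Let $G$ be an irreducible component of $\Nklt(W,D)$ of dimension $d>0$ which contains a very general point $x$ of $W$ and satisfies \eqref{eq small}. Then, after replacing $W$ by a higher model defined over $\Bbbk$, there is a fibration $f\colon W\to Y$ defined over $\Bbbk$ whose fiber through $x$ is the strict transform of $G$.
\end{prop}

\begin{proof}
Let $S$ be the smallest closed subset of the Hilbert scheme of $W$ which is defined over $\Bbbk$ and contains $[G]$. It is irreducible, and $[G]$ is a very general point of it. Shrink $S$ over $\Bbbk$ so that it is smooth and the universal family $\cU\to S$ has integral fibers. The evaluation map $\cU\to W$ is dominant because $x\in G$. It suffices to show that it is birational, since we can then resolve $W\dashrightarrow S$ over $\Bbbk$.

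Choose $z\in G$ such that $([G],z)$ is a very general point of $\cU$ and $z$ lies on no other component of $\Nklt(W,D)$. Then $z$ is very general in $W$. If $\cU\to W$ is not birational, then there is a very general point $([G'],z)$ of $\cU$ with $G'\neq G$. The variety $G'$ is smooth at $z$, and $(L^d\cdot G')=(L^d\cdot G)$. So $G'\subset\Nklt(W,D)$ by Lemma~\ref{lem saturated}(2). By the choice of $z$, this forces $G'=G$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec 4}

We first construct log canonical centers adapted to a pair of points, and then extend pluricanonical forms from them. Keep Setup~\ref{setup}, and fix two distinct very general points $x,x'\in W$.

\begin{definition}
An effective $\bQ$-divisor $D\sim_\bQ\delta L$ is a {\it cut of weight $\delta$ based at $x$} if the following conditions hold:
\begin{enumerate}
\item near $x$, the pair $(W,D)$ is lc and has a unique lc place, whose center $G$ contains $x$;
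\item either $(W,D)$ is not lc at $x'$, or condition (1) also holds at $x'$ with the same $G$.
\end{enumerate}
We call $G$ the {\it center} of $D$. A {\it cut} is a cut based at $x$, or one based at $x'$ with the roles of the two points exchanged.
\end{definition}

The next two lemmas are the usual tie-breaking and cutting-down arguments (compare \cite{AS95, HM06, Tak06}).

\begin{lem}\label{lem tie}
Let $D\sim_\bQ\delta L$ be effective, with $x,x'\in\Nklt(W,D)$. For every $\varepsilon>0$ there is a cut of weight at most $\delta+\varepsilon$ whose center lies in $\Nklt(W,D)$. If $\lct_x(D)>\lct_{x'}(D)$, then it can be taken to be based at $x$.
\end{lem}

\begin{proof}
As $L$ is nef and big, there is a log resolution $\mu$ of $(W,D)$ such that $\mu^*L\sim_\bQ H+\sum e_jE_j$. Here $H$ is ample, all $e_j>0$, and $\sum E_j$ is a simple normal crossing divisor containing $\Supp\mu^*D$ and the exceptional locus. Take $H$ to be a general effective $\bQ$-divisor with small coefficients, and put
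$$D'=D+\varepsilon\mu_*\Big(H+\sum e_jE_j\Big).$$
We may assume that $\varepsilon$ is rational and so small that $\Nklt(W,D')=\Nklt(W,D)$, and that a strict inequality between the two thresholds is preserved. After perturbing the $e_j$, the numbers $A_W(E_j)/\ord_{E_j}D'$ are pairwise distinct. Let $t\leq 1$ be the larger of $\lct_x(D')$ and $\lct_{x'}(D')$. Exactly one $E_j$ has log discrepancy $0$ with respect to $(W,tD')$. So $tD'$ is a cut, based at a point where the maximum is attained.
\end{proof}

\begin{lem}\label{lem cut}
Let $\varepsilon>0$.
\begin{enumerate}
\item There is a cut of weight at most $2n/\vol(X)^{1/n}+\varepsilon$.
\item Given a cut of weight $\delta$ whose center $G$ has dimension $d>0$, there is a cut of weight at most $\delta+2d/(L^d\cdot G)^{1/d}+\varepsilon$ whose center has dimension less than $d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For rational $a>n/\vol(X)^{1/n}$, a dimension count gives an effective divisor $\bQ$-linearly equivalent to $aL$ with multiplicity at least $n$ at $x$, and likewise at $x'$. Apply Lemma~\ref{lem tie} to the sum of the two.

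(2) Let $D$ be the given cut, say based at $x$. We apply Theorem~\ref{thm AS} on $Z$ with $A=K_Z$, and pull back to $W$. Let $B$ be the divisor obtained for the point $x$, with $a$ slightly larger than $d/(L^d\cdot G)^{1/d}$.

Suppose that $(W,D)$ is not lc at $x'$. For small $\eta>0$, the pair $(W,(1-\eta)D)$ is still not lc at $x'$, and it is klt near $x$. Choose $c\in(0,1]$ such that $D'=(1-\eta)D+cB$ is lc but not klt at $x$. Near $x$, the generality of $B$ gives $\Nklt(W,D')\subset G\cap\Supp B$. Lemma~\ref{lem tie} now yields the required cut, based at $x$.

Otherwise $x'\in G$, and $(W,(1-\eta)D)$ is klt near both points. Let $B'$ be the divisor obtained for $x'$, and put $D'=(1-\eta)D+B+B'$. Then $\Nklt(W,D')$ contains $x$ and $x'$, and near these points it lies in $G\cap\Supp(B+B')$. Apply Lemma~\ref{lem tie} again.
\end{proof}

We say that a linear system {\it separates} $x$ and $x'$ if some member contains exactly one of them. The next proposition is the main step.

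\begin{prop}\label{prop extension}
Given $n$, $m\geq 2$, and $v>0$, there is $\delta_0>0$ with the following property. Suppose that $|mK_W|$ does not separate $x$ and $x'$. Let $D$ be a cut of weight $\delta\leq\delta_0$ whose center $G$ has dimension $d$ and satisfies $(L^d\cdot G)\leq v$. Then $d>0$, and $G$ is birational to a very general fiber $F$ of a fibration of a model of $W$, such that $\vol(F)\leq 2^nv$ and $\varphi_{m,F}$ is not birational.
\end{prop}

\begin{proof}
Choose $\delta_0$ such that
\begin{equation}\label{eq delta}
\delta_0\leq\tfrac12,\qquad \delta_0(2r)^{n}v<1,\qquad 2(2m-1)\delta_0\leq\alpha(n,2^nv).
\end{equation}
We may assume that $D$ is based at $x$. Put $\Delta=D+(m-1)R$. Since $(m-1)K_W-\Delta\sim_\bQ(m-1-\delta)L$ is nef and big, the Nadel vanishing theorem gives
\begin{equation}\label{eq Nadel}
H^1(W,\OO_W(mK_W)\otimes\cJ(\Delta))=0.
\end{equation}
If $d=0$, then the zero locus of $\cJ(\Delta)$ contains $x'$ and has $x$ as an isolated point. So $|mK_W|$ separates $x$ and $x'$ by \eqref{eq Nadel}, a contradiction. Hence $d>0$.

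We are free to replace $W$ by a higher model defined over $\Bbbk$. In doing so we pull back $D$ and $L$, and redefine $R$ and $\Delta$; then \eqref{eq Nadel} still holds. By Proposition~\ref{prop fibration}, we may assume that there is a fibration $f\colon W\to Y$ defined over $\Bbbk$ whose fiber $F$ over $y=f(x)$ is $G$. Let $F'$ be the fiber over $y'=f(x')$. It is smooth and $(L^d\cdot F')=(L^d\cdot F)$. So Lemma~\ref{lem saturated}(2), applied at $x'$, gives
\begin{equation}\label{eq both}
F\cup F'\subset\Nklt(W,D).
\end{equation}

The general fiber of $f$ is of general type. By \cite{BCHM}, after a further modification there is a dense open set $U\subset Y$ such that $W_U=f^{-1}(U)\to U$ is smooth and factors through its relative canonical model,
$$W_U\overset{\rho}{\longrightarrow}\cZ\overset{g}{\longrightarrow}U.$$
Shrinking $U$, we may assume that $g$ is flat, that its fibers are the canonical models of those of $f$, and that $\cV=f_*\OO_W(mK_W)$ is locally free and commutes with base change on $U$. All of this can be done over $\Bbbk$, so $y,y'\in U$.

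Write $K_{W_U}=\rho^*K_\cZ+R_0$ with $R_0\geq 0$. For all $l>0$, a section of $lK_W$ over an open subset of $U$ vanishes along $lR_0$. As $L$ is semiample, it follows that $N=R|_{W_U}-R_0$ is effective. We have
\begin{equation}\label{eq N}
L|_{W_U}+N\sim_\bQ\rho^*K_\cZ.
\end{equation}
Let $\sigma\colon F\to F_0=\cZ_y$ be the restriction of $\rho$. Then $K_F=\sigma^*K_{F_0}+R_0|_F$.

\begin{claim}\label{claim N}
We have $\vol(F)\leq 2^nv$, and $N|_F\leq\sigma^*\Theta_0$ for some effective $\Theta_0\sim_\bQ2\delta K_{F_0}$.
\end{claim}

\begin{proof}
The subvariety $\pi(F)$ is an exceptional lc center of $(Z,\pi_*D)$, and $F$ maps birationally onto its normalization $P$. Theorem~\ref{thm subadj} with $\varepsilon A=\delta K_Z$ gives
$$(1+2\delta)K_Z|_P\sim_\bQ K_P+\Delta_P,\qquad \Delta_P\geq 0.$$
So for sufficiently divisible $l$ we have inclusions
$$H^0(F,lK_F)\subset H^0(P,lK_P)\subset H^0(F,l(1+2\delta)L|_F),$$
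which preserve ratios of sections. Comparing movable parts, we get
$$(1+2\delta)L|_F\sim_\bQ\sigma^*K_{F_0}+E,\qquad E\geq 0.$$
Hence $\vol(F)\leq(1+2\delta)^dv\leq2^nv$. Together with \eqref{eq N}, this also gives
$$(1+2\delta)N|_F+E\sim_\bQ2\delta\sigma^*K_{F_0}.$$
The left hand side is therefore the pullback of an effective $\Theta_0\sim_\bQ2\delta K_{F_0}$.
\end{proof}

Take $H=\frac1lH'$, where $l>2(m-1)$ is sufficiently divisible and $H'\in|lL|$ is general. Then $x\notin H'$ and $H'|_F$ is smooth. On $\cZ$, put
$$B=(m-1)\rho_*(N+H),\qquad D_0=\rho_*(D+\delta N).$$
By \eqref{eq N}, these divisors are $\bQ$-Cartier, $D_0\sim_\bQ\delta K_\cZ$, and their pullbacks to $W_U$ are $(m-1)(N+H)$ and $D+\delta N$.

\begin{claim}\label{claim klt}
The pair $(\cZ,B+D_0)$ is klt over a punctured neighborhood of $y$.
\end{claim}

\begin{proof}
Let $\Theta\sim_\bQ\delta K_{F_0}$ be any effective $\bQ$-divisor, and put $\Theta_1=(m-1)\Theta_0+\Theta$. Then $\Theta_1\sim_\bQ(2m-1)\delta K_{F_0}$. By Claim~\ref{claim N},
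\begin{align*}
\sigma^*(K_{F_0}+B|_{F_0}+\Theta)&\leq\sigma^*(K_{F_0}+\Theta_1)+(m-1)H|_F\\
&\leq\tfrac12\sigma^*(K_{F_0}+2\Theta_1)+\tfrac12\big(K_F+2(m-1)H|_F\big).
\end{align*}
The pair $(F_0,2\Theta_1)$ is klt by \eqref{eq delta} and Lemma~\ref{lem bounded}(2), and $(F,2(m-1)H|_F)$ is klt by the choice of $H$. So $(F_0,B|_{F_0}+\Theta)$ is klt.

Thus Lemma~\ref{lem fiber} applies at $y$, with $\cM$ a sufficiently divisible multiple of $K_\cZ$. Over a neighborhood of $y$ we get $\Nklt(\cZ,B+D_0)=g^{-1}(T)$ for a closed set $T$. Near $x$, the map $\rho$ is an isomorphism and the pair coincides with $(W,D)$, whose non-klt locus there is $F$. Since $f$ is open near $x$, the point $y$ is isolated in $T$.
\end{proof}

Now consider the subsheaf $\cG=f_*(\OO_W(mK_W)\otimes\cJ(\Delta))$ of $\cV$. Let $s$ be a local section of $\cV$ on the punctured neighborhood in Claim~\ref{claim klt}. Recall that $\dv(s)\geq mR_0$ and $\Delta=D+(m-1)N+(m-1)R_0$ on $W_U$. For every divisor $E$ over the domain of $s$, we have
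\begin{align*}
\ord_E(s)+A_W(E)-\ord_E\Delta&\geq A_W(E)+\ord_ER_0-\ord_E(D+(m-1)N)\\
&\geq A_\cZ(E)-\ord_E(B+D_0)>0.
\end{align*}
So $\cG=\cV$ on this punctured neighborhood, and the stalk of $\cV/\cG$ at $y$ is a direct summand of $\cV/\cG$. By \eqref{eq both}, sections of $\cG$ vanish on $F$ and on $F'$. Hence the restriction maps from $\cV$ onto $H^0(F,mK_F)$ and $H^0(F',mK_{F'})$ factor through $\cV/\cG$. Finally, $H^1(Y,\cG)=0$ by \eqref{eq Nadel} and the Leray spectral sequence, so $H^0(Y,\cV)\to H^0(Y,\cV/\cG)$ is surjective. We conclude that every section of $mK_F$ extends to a section of $mK_W$, and that the extension can be chosen to vanish on $F'$ if $y'\neq y$.

Suppose that $\varphi_{m,F}$ is birational. Then the relative $m$-canonical map $W_U\dashrightarrow\mathbb P(\cV|_U)$ is birational onto its image. As it is defined over $\Bbbk$, it has no base point at $x$ or $x'$, and it sends these points to distinct points. If $y'\neq y$, extend a section of $mK_F$ which is non-zero at $x$ to one vanishing on $F'$. If $y'=y$, extend a section of $mK_F$ which vanishes at $x'$ but not at $x$. In both cases $|mK_W|$ separates $x$ and $x'$, a contradiction.
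\end{proof}

The last ingredient relates the forms on a variety to those on a fiber.

\begin{lem}\label{lem forms}
Let $f\colon W\to Y$ be a fibration with general fiber $F$. If $h^{k,0}(W)>h^{k,0}(F)$, then $h^{k-j,0}(F)>0$ for some $j$ with $1\leq j\leq\min\{k,\dim Y\}$.
\end{lem}

\begin{proof}
There is a non-zero $k$-form $\omega$ on $W$ whose pullback to some smooth fiber is zero. Over the locus where $f$ is smooth, the cohomology classes of the pullbacks of $\omega$ form a flat section of $R^kf_*\bC$. So they all vanish, and by Hodge theory $\omega$ pulls back to zero on every smooth fiber.

On a general fiber $F$, the form $\omega$ gives a non-zero section of $\Omega^k_W|_F$. This bundle has a filtration with graded pieces
$$\textstyle\bigwedge^jN^\vee_{F/W}\otimes\Omega_F^{k-j},\qquad 0\leq j\leq\min\{k,\dim Y\}.$$
The image of $\omega$ in the quotient with $j=0$ vanishes. Hence a piece with $j\geq 1$ has a non-zero section. As $N_{F/W}$ is trivial, the lemma follows.
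\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Only the finitely many $m<r_n$ can occur, so we may fix $m\geq 2$. For an $n$-fold $X$ with non-birational $\varphi_{m,X}$, consider all fibrations of models of $X$ whose general fiber $F$ has positive dimension and non-birational $\varphi_{m,F}$. Let $v(X)$ be the infimum of $\vol(F)$ over these fibrations. The map to a point shows that $v(X)\leq\vol(X)$. We have to bound $v(X)$.

Suppose that $v(X_i)\to\infty$ for a sequence $X_i$. Then $\vol(X_i)\to\infty$. For each $i$, take $W_i$ and $L_i$ as in Setup~\ref{setup}, and choose two distinct very general points which are not separated by $|mK_{W_i}|$. By Lemma~\ref{lem cut}(1), there are cuts whose weights tend to $0$. Let $d$ be the least integer such that, along some subsequence, there are cuts whose weights tend to $0$ and whose centers $G_i$ have dimension $d$. Pass to this subsequence.

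The numbers $(L_i^d\cdot G_i)$ are bounded by some $v$. This is clear if $d=0$. If $d>0$ and they were unbounded, then Lemma~\ref{lem cut}(2) would contradict the minimality of $d$. Now Proposition~\ref{prop extension} gives $v(X_i)\leq2^nv$ for all large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $C$ be a curve of genus at least $2$. By the K\"unneth formula, $r_s(F\times C)\geq r_s(F)$ for every $F$ of general type. Hence
\begin{equation}\label{eq monotone}
r^i_d\leq r^i_{d+1}\qquad\text{and}\qquad r^i_d\leq r^{i+1}_{d+1}.
\end{equation}
Products of curves of genus $2$ show that $b(n,k)\geq r^{k-1}_{n-1}\geq3$.

(1) Put $M(n)=h(n,V(n))+1$, with $h$ as in Lemma~\ref{lem bounded}. Suppose that $h^{k,0}(X)\geq M(n)$, and that $\varphi_{m,X}$ is not birational for some $m\geq b(n,k)$. Let $f\colon W\to Y$ and $F$ be given by Theorem~\ref{mainthm2}, and put $d=\dim F$. Then $h^{k,0}(F)<M(n)\leq h^{k,0}(W)$. By Lemma~\ref{lem forms}, $h^{k-j,0}(F)>0$ for some $j$ with $1\leq j\leq k$ and $d\leq n-j$. Since $\varphi_{m,F}$ is not birational, \eqref{eq monotone} gives
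$$m<r_s(F)\leq r^{k-j}_d\leq r^{k-j}_{n-j}\leq b(n,k),$$
a contradiction.

(2) Choose $j\in\{1,\dots,k\}$ with $b(n,k)=r^{k-j}_{n-j}$. Then $j<n$, because $b(n,k)>r_0$. Take an $(n-j)$-fold $F$ with $h^{k-j,0}(F)>0$ and $r_s(F)=b(n,k)$, and put $X=F\times C^j$. Then $h^{k,0}(X)\geq g(C)^j$ and $r_s(X)\geq b(n,k)$. For $g(C)$ large, equality holds by (1).
\end{proof}

\section{Two-forms and irregular varieties}\label{sec 5}

We close with the case $k=2$.

\begin{proof}[Proof of Corollary~\ref{maincor}]
By \eqref{eq monotone}, $b(n,2)=r^1_{n-1}\geq r_{n-2}$. So (1) follows from the two parts of Theorem~\ref{mainthm}.

For (2), choose $m\geq r_{n-2}$ such that $\varphi_{m,X}$ is not birational, and apply Theorem~\ref{mainthm2}. As $r_s(F)>r_{n-2}$, we have $\dim F\geq n-1$ by \eqref{eq monotone}. Lemma~\ref{lem forms} then shows that $Y$ is a curve and $h^{1,0}(F)>0$. The $2$-forms which pull back to zero on the smooth fibers form a subspace of codimension at most $h^{2,0}(F)<M(n)$. Near a general point of $W$, all of them are divisible by $f^*dt$, where $t$ is a local coordinate on $Y$. So the wedge product of any two of them is zero.
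\end{proof}

The equality $r^1_{n-1}=r_{n-2}$ holds for $n=3$ by \cite{Bom73} and for $n=4$ by \cite{CCCJ}. Thus Theorem~\ref{mainthm} recovers the bounds $3$ and $5$ of \cite{CJ22}, although our argument gives no explicit value for $M(n)$.

The first undecided case of \cite[Conjecture~7.3]{CJ22} is now the question of whether $r_s(F)\leq r_3$ for every irregular $4$-fold $F$ of general type. By Theorem~\ref{mainthm2}, this holds if $\vol(F)>V(4)$. For the remaining bounded class our method gives nothing, since it depends on creating singularities with a small multiple of the canonical class.

\end{document}
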